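\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On quasihomomorphisms with locally compact targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

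\begin{abstract}
We extend the structure theorem of Fujiwara and Kapovich from discrete targets to all locally compact targets. After restriction to a finite index subgroup and a bounded change, every quasihomomorphism is a homomorphism modulo a compact-by-nilpotent subgroup. For totally disconnected targets the nilpotent part is central, which answers a question of Douba, Fournier-Facio, Hughes and Machado. For connected Lie targets the nilpotency class cannot be bounded, so the expected extension of their theorem from real algebraic groups to Lie groups is false. We show that it can be repaired by extending the target by a torus, and we determine the domains for which no repair is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $H$ be a locally compact Hausdorff group. A subset of $H$ is {\em bounded} if its closure is compact. A map $f:G\to H$ is a {\em quasihomomorphism} if its {\em defect set}
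$$
D(f)=\{f(y)^{-1}f(x)^{-1}f(xy): x,y\in G\}
$$
is bounded; for $H=\R$ one speaks of a {\em quasimorphism}. Two maps $f,f':G\to H$ are {\em close} if the elements $f(x)^{-1}f'(x)$ form a bounded set.

The problem of comparing such maps with homomorphisms was raised by Ulam \cite{Ulam}. For discrete $H$ it was solved by Fujiwara and Kapovich \cite[Theorem 1.2]{FK}: on a finite index subgroup, $f$ is close to a quasihomomorphism whose defects commute with its image. Hrushovski \cite{Hr} met quasihomomorphisms with non-discrete targets in his work on approximate subgroups. He described their structure under the additional hypothesis that the defects lie in a bounded conjugation-invariant set. The following terms are adapted from \cite{DFHM}.

\begin{definition}
A {\em modification} of a quasihomomorphism $f:G\to H$ is a quasihomomorphism $f_o:G_o\to H$, defined on a finite index subgroup $G_o<G$ and close to $f|G_o$. A quasihomomorphism is {\em normal} if its defect set lies in a bounded set which is invariant under conjugation by its image.
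\end{definition}

Douba, Fournier-Facio, Hughes and Machado \cite{DFHM} recently proved that every quasihomomorphism to a real linear algebraic group has a normal modification. More precisely, modulo a compact subgroup, the defects can be placed in a vector group on which the image acts orthogonally. They also showed that one cannot ask for central defects. They expected normal modifications to exist for all real Lie targets, and they asked whether there is a counterexample with totally disconnected target, a question left open even for $G=\Z$.

In this paper we treat all locally compact targets. We write $N^\circ$ for the identity component of a group $N$. Our main result is:

\begin{theorem}\label{main}
Let $f:G\to H$ be a quasihomomorphism to a locally compact group. There are a closed subgroup $H_o<H$, closed normal subgroups $K<N$ of $H_o$, and a modification $f_o:G_o\to H_o$ of $f$ such that:

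1. The projection of $f_o$ to $H_o/N$ is a homomorphism with dense image.

2. $K$ is compact and $\bar N=N/K$ is a torsion-free nilpotent Lie group. The group $\bar N/\bar N^\circ$ is isomorphic to some $\Z^m$, and $H_o$ acts trivially on it.

3. The conjugations by elements of $f_o(G_o)$ form a bounded subset of $\Aut(\bar N)$.
\end{theorem}

The proof is completed in section \ref{sec:rigidity}. If $H$ is totally disconnected then $\bar N^\circ$ is trivial, and we obtain the answer to the question of \cite{DFHM}: there is no counterexample, and the theorem of \cite{FK} holds modulo a compact subgroup.

\begin{corollary}\label{cor:td}
If $H$ is totally disconnected, then $N/K\cong\Z^m$ is central in $H_o/K$. In particular, every quasihomomorphism to $H$ has a normal modification.
\end{corollary}

For Lie groups, on the other hand, the word ``nilpotent'' cannot be improved, and the expectation of \cite{DFHM} fails.

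\begin{theorem}\label{thm:sharp}
For each $c\ge2$ there are a connected, simply connected solvable Lie group $H$, closed in some $GL(n,\R)$, and a quasihomomorphism $\Z\to H$ with the following properties. None of its modifications has its defects in a subgroup which is compact-by-(nilpotent of class $<c$), and none of its modifications is normal.
\end{theorem}

The conclusion of \cite{DFHM} is restored if the target is allowed to grow by a torus. We write $\T=\R/\Z$.

\begin{theorem}\label{thm:torus}
In the setting of Theorem \ref{main} there are an extension of locally compact groups
$$
1\to H_o/K\to\wh H\to\T^m\to1,
$$
a closed normal subgroup $V\cong\R^n$ of $\wh H$ on which $\wh H$ acts orthogonally, and a quasihomomorphism $\hat f:G_o\to\wh H$, close to the projection of $f_o$, such that $D(\hat f)\subset V$.
\end{theorem}

Thus, for every locally compact target, quasihomomorphisms are governed by homomorphisms and by second bounded cohomology with finite-dimensional orthogonal coefficients. Finally, we determine the groups $G$ for which the torus is never needed.

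\begin{theorem}\label{thm:domain}
For a group $G$ the following are equivalent:

a) Every quasihomomorphism from $G$ to a locally compact group has a normal modification.

b) On each finite index subgroup of $G$, every quasimorphism is bounded and every homomorphism to $\T$ has finite image.
\end{theorem}

For finitely generated $G$, the second condition in (b) follows from the first. By Burger and Monod \cite{BM}, (b) holds for irreducible lattices in connected semisimple Lie groups of rank $\ge2$ with finite center and no compact factors. For lattices in $SL(n,\R)$, $n\ge3$, more is true: every quasihomomorphism to a locally compact group has a modification which is a homomorphism modulo a compact subgroup (Corollary \ref{cor:h2b}).

\medskip
Our starting point is the observation of \cite{FK} that the conjugates of $D(f)$ by $f(G)$ form a bounded set. In a discrete group this leaves only finitely many possibilities for the action of $f(x)$ on the defects. In a totally disconnected group these conjugations need not even be equicontinuous; think of the shift on $(\Z/2)^{\Z}$. The main new step, Proposition \ref{prop:key}, shows that equicontinuity can fail only along compact normal subgroups. This reduces Theorem \ref{main} to the case of Lie groups, where the nilpotent group comes from a Cartan subalgebra. We do not use the theorem of \cite{DFHM}, which remains the more precise statement for real algebraic targets.

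\section{Preliminaries}

\subsection{Notation}
For a subset $X$ of a group, $X^k$ is the set of products of $k$ elements of $X$. Conjugation $x\mapsto hxh^{-1}$ is denoted $\iota(h)$. Automorphisms are always homeomorphisms, and Lie groups may have any number of components.

Given a quasihomomorphism $f:G\to H$, let $D_f$ be the closure of $\{1\}\cup D(f)\cup D(f)^{-1}$, and set
$$
\Delta_f=\bigcup_{k\ge1}D_f^k,\quad N_f=\ol{\Delta_f},\quad A_f=f(G)\cup f(G)^{-1}\cup D_f,\quad \Ga_f=\langle A_f\rangle .
$$
The set $D_f$ is compact, and both $D_f$ and $A_f$ are symmetric and contain $1$.

\subsection{Elementary properties}
The first lemma is the computation of \cite[\S2]{FK}.

\begin{lemma}\label{lem:basic}
Let $D=D_f$ and $A=A_f$. Then $aDa^{-1}\subset D^7$ for $a\in A$, and $A^2\subset D^9A$. The subgroup $\Delta_f$ is normal in $\Ga_f$, and $f$ induces an epimorphism $G\to\Ga_f/\Delta_f$.
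\end{lemma}
\begin{proof}
Write $f(xy)=f(x)f(y)d(x,y)$. Expanding $f(xyz)$ in two ways gives
\begin{equation}\label{eq:cocycle}
f(z)^{-1}d(x,y)f(z)=d(y,z)\,d(x,yz)\,d(xy,z)^{-1},
\end{equation}
so $f(z)^{-1}Df(z)\subset D^3$. We have $f(1)\in D$ and $f(z)^{-1}\in f(z^{-1})D^2$, whence $f(z)Df(z)^{-1}\subset D^7$. Moreover $A\subset f(G)D^2$, so that $A^2\subset f(G)f(G)D^8\subset AD^9$; now take inverses. The last sentence of the lemma follows.
\end{proof}

In particular, $N_f$ is normal in $\ol{\Ga_f}$. A map close to a quasihomomorphism need not be a quasihomomorphism, and we will use the following criterion.

\begin{lemma}\label{lem:perturb}
Let $G_o<G$ have finite index and let $b:G_o\to N_f$ be a map such that $\{ab(x)a^{-1}:a\in A_f,\ x\in G_o\}$ is bounded. Then the pointwise product $fb$ is a modification of $f$ and $D(fb)\subset N_f$. The hypothesis holds if $b(G_o)$ is a finite subset of $\Delta_f$, and then $D_{fb}\subset D_f^k$ for some $k$.
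\end{lemma}
\begin{proof}
The defect of $fb$ at $(x,y)$ is
\begin{equation}\label{eq:newdefect}
b(y)^{-1}\cdot f(y)^{-1}b(x)^{-1}f(y)\cdot d(x,y)\cdot b(xy).
\end{equation}
All claims follow from this formula and Lemma \ref{lem:basic}.
\end{proof}

\begin{lemma}\label{lem:cosets}
Suppose that $f(G)$ is covered by finitely many cosets $Jy$ of a subgroup $J<H$. Then there are a finite index subgroup $G_o<G$ and a map $b:G_o\to\Delta_f$ with finite image such that the modification $fb$ takes values in $J$.
\end{lemma}
\begin{proof}
We may take the elements $y$ in $f(G)$ and replace $J$ by $J\cap\Ga_f$. Then $J\Delta_f$ is a finite index subgroup of $\Ga_f=f(G)\Delta_f$, so $G_o=f^{-1}(J\Delta_f)$ is a finite index subgroup of $G$. Each of the cosets $Jy$ which meets $f(G_o)$ has a representative $\delta\in\Delta_f$. Put $b(x)=\delta^{-1}$ when $f(x)\in J\delta$.
\end{proof}

\subsection{Facts from structure theory}\label{sec:facts}
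Besides elementary Lie theory, we will use the following classical results.

\medskip
(F1) If $O$ is locally compact and $O/O^\circ$ is compact, then $O$ has a largest compact normal subgroup, and the quotient by this subgroup is a Lie group \cite[\S4.6]{MZ}; see also \cite[\S2]{Co}.

(F2) If $N$ is a Lie group and $N/N^\circ$ is finitely generated, then $\Aut(N)$ is a Lie group acting smoothly on $N$ \cite{Ho1}. Its topology is that of uniform convergence of $\al^{\pm1}$ on compact sets.

(F3) A compactly generated nilpotent Lie group $N$ has a largest compact subgroup, and the quotient by this subgroup is torsion-free. If $N$ is torsion-free, it is a closed cocompact subgroup of a connected, simply connected nilpotent Lie group $M$, its {\em Malcev completion}, and every automorphism of $N$ extends uniquely to $M$. Moreover, $N^\circ$ is normal in $M$, and if $N/N^\circ$ is abelian then the pair $(M/N^\circ,N/N^\circ)$ is isomorphic to some $(\R^m,\Z^m)$. See \cite[Chapter II]{R} and \cite{Lo}.

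(F4) If a Lie group $P$ has a closed connected normal subgroup $I$ with compact quotient, then $P=QI$ for some compact subgroup $Q$ \cite[Chapter XV]{Ho2}.

\section{Quasihomomorphisms to totally disconnected groups}\label{sec:td}

In this section the letters $U,V$, with or without decorations, denote compact open subgroups of a totally disconnected locally compact group $N$. By van Dantzig's theorem they form a base of neighborhoods of $1$.

\subsection{Failure of equicontinuity}
Let $D\subset N$ be a compact symmetric set which contains $1$ and generates a dense subgroup $\Delta$. Let $\mathcal B$ be a set of automorphisms of $N$ such that, for some integer $r\ge1$,
$$
\al^{\pm1}(D)\subset D^r\quad\text{for all }\al\in\mathcal B.
$$

\begin{proposition}\label{prop:key}
Suppose that $x_i\to1$ and $\al_i(x_i)\to h$, for nets $x_i\in N$ and $\al_i\in\mathcal B$. Then $h$ lies in a compact normal subgroup of $N$.
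\end{proposition}
\begin{proof}
Fix an ultrafilter on the index set which contains all tails; ``almost all'' refers to this ultrafilter. Let $L$ be the set of $y\in N$ such that, for every $U$, we have $y\in\al_i(U)U$ for almost all $i$. Then $1,h\in L$.

\medskip
{\bf Step 1.} {\em $L$ is a closed normal subgroup of $N$.}

If $y\in\ol L$, then $yU$ meets $L$ for every $U$, so $y\in L$. Now let $y,y'\in L$ and $d\in D$. Given $U$, choose $U'<U$ whose conjugates by $y$, by $y'^{-1}$ and by all elements of $D^r$ lie in $U$. For almost all $i$ we have $y'\in\al_i(U)U$ and $y=vu$ with $v\in\al_i(U')$, $u\in U'$. Then the elements
$$
yy'=vy'\cdot(y'^{-1}uy'),\quad y^{-1}=v^{-1}\cdot(yu^{-1}y^{-1}),\quad dyd^{-1}=dvd^{-1}\cdot dud^{-1}
$$
belong to $\al_i(U)U$; for the last one we use $\al_i^{-1}(d)\in D^r$. Thus $L$ is a closed subgroup normalized by $\Delta$, and hence by $N$.

\medskip
{\bf Step 2.} {\em Given $U$, $V$, an integer $k\ge1$ and a compact set $Z\subset L$, there is an automorphism $\theta$ of $N$ such that}
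\begin{align}
&\theta^{\pm1}(D)\subset D^{r^2},\label{eq:th1}\\
&\theta^{\pm1}(x)\in xL(U\cap V)\quad\text{for all }x\in D^k,\label{eq:th2}\\
&Z\subset\theta(V)U.\label{eq:th3}
\end{align}

Let $W$ be the open subgroup $L(U\cap V)$. For each point $y$ of the compact set $D^{2r^2k}\setminus W$ there is $U_y$ such that $yU_y\cap\al_i(U_y)=\emptyset$ for almost all $i$, because $y\notin L$. Cover this set by finitely many $yU_y$ and let $U'$ be the intersection of the corresponding $U_y$. Then
\begin{equation}\label{eq:small}
\al_i(U')\cap D^{2r^2k}\subset W
\end{equation}
for almost all $i$. Cover $D^{rk}$ by finitely many cosets $eU'$ with $e\in D^{rk}$. For each of these $e$, the coset $\al_i(e)W$ takes only finitely many values. Hence there is a set $J$ in the ultrafilter on which \eqref{eq:small} holds and all the cosets $\al_i(e)W$ are constant. If $z\in D^{rk}\cap eU'$ and $i\in J$, then $\al_i(e^{-1}z)\in W$ by \eqref{eq:small}. So for every $z\in D^{rk}$ the coset $\al_i(z)W$ does not depend on $i\in J$. Taking $z=\al_i^{-1}(x)$, we obtain
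$$
\al_j\al_i^{-1}(x)\in xW\quad\text{for all }x\in D^k\text{ and }i,j\in J.
$$
Thus $\theta=\al_j\al_i^{-1}$ satisfies \eqref{eq:th1} and \eqref{eq:th2} whenever $i,j\in J$. Fix $i\in J$. Cover $Z$ by finitely many cosets $zU$ with $z\in Z$, and apply the definition of $L$ to these $z$ and the subgroup $U\cap\al_i^{-1}(V)$. This gives \eqref{eq:th3} for almost all $j$.

\medskip
{\bf Step 3.} {\em An extremal subgroup.}

Fix $U$ and consider the compact open sets
$$
S=UDU,\qquad \Omega=(SD\cup\{h\})U\supset S.
$$
Let $\mathcal V$ be the family of all $V$ such that $DV\subset VS$; it contains $U$. The set $\Omega$ consists of finitely many left cosets of $U$, so we can choose $V\in\mathcal V$ for which $VU\cap\Omega$ is maximal under inclusion. We claim that
\begin{equation}\label{eq:max}
VLU\cap\Omega\subset VU.
\end{equation}
By maximality, it suffices to find $V'\in\mathcal V$ with $VLU\cap\Omega\subset V'U$.

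Since $\Delta$ is dense, there is a finite set $F\subset V\cap\Delta$ with $V\subset FU$. The compact set $D^{r^2}V$ meets only finitely many cosets $Vx$, and the set $LS$ is open. Hence there is also a finite set $E\subset LS\cap\Delta$ with
$$
D^{r^2}V\cap VLS\subset VE.
$$
Choose $k\ge1$ with $E\cup F\subset D^k$, and set $Y=D^{r^2k}$ and $Z=L\cap Y\Omega$. Take $\theta$ from Step 2 and put $V'=\theta(V)$. Note that $\theta(E\cup F)\subset Y$ and $Z\subset V'U$.

By \eqref{eq:th2} we have $VLU=FLU=\theta(F)LU$. An element $x\in VLU\cap\Omega$ can therefore be written as $\theta(v)\ell u$ with $v\in F$, $\ell\in L$, $u\in U$. Here $\ell=\theta(v)^{-1}xu^{-1}\in Z\subset V'U$, so $x\in V'U$.

It remains to check that $V'\in\mathcal V$. By \eqref{eq:th2} and the normality of $L$,
$$
\theta^{-1}(D)V\subset DLV=LDV\subset LVS=VLS.
$$
Together with \eqref{eq:th1} this gives $\theta^{-1}(D)V\subset VE$, that is, $DV'\subset V'\theta(E)$. For $e\in E$ we have $\theta(e)\in eLU\subset LS$, say $\theta(e)=\ell s$. Then $\ell\in L\cap YS\subset Z$, so $\theta(e)\in V'US=V'S$. Therefore $DV'\subset V'S$, and \eqref{eq:max} is proved.

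\medskip
{\bf Step 4.} {\em The compact set $Q=L\cap VU$ is a normal subgroup containing $h$.}

By \eqref{eq:max}, $h\in Q$. Let $x\in Q$ and $d\in D$. Then
$$
dxd^{-1}\in DVUD\subset VSD\subset V\Omega,
$$
say $dxd^{-1}=vy$ with $v\in V$, $y\in\Omega$. Since $y\in VL\cap\Omega\subset VU$, we get $dxd^{-1}\in Q$. So $Q$ is invariant under conjugation by $\Delta$ and, being closed, by $N$. Now let $x=vu\in Q$ and $x'\in Q$. Then
$$
xx'=v(ux'u^{-1})u\in L\cap VQU=Q,
$$
and $v^{-1}u^{-1}=ux^{-1}u^{-1}$ lies in $L\cap VU=Q$, so that $x^{-1}\in Q$.
\end{proof}

We need a uniform version of this statement. The first half of the next proof is a finiteness argument of a familiar kind; compare \cite{CM} and the discussion of Trofimov's theorem in \cite[\S2]{Co}.

\begin{corollary}\label{cor:gap}
For every compact set $S\subset N$ there are $U_1<U$ such that
$$
\al(U_1)\cap(SUS)^2\subset U\quad\text{for all }\al\in\mathcal B.
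$$
\end{corollary}
\begin{proof}
Take any $U_0$ and put $Y=(SU_0S)^2U_0$, a finite union of left cosets of $U_0$. Choose a compact normal subgroup $Q_0$ of $N$ for which $Q_0U_0\cap Y$ is maximal, and set $U=Q_0U_0$. If $Q$ is any compact normal subgroup, then $QQ_0\cap Y\subset U$ by maximality. Since $(SUS)^2\subset Q_0Y$, it follows that $Q\cap(SUS)^2\subset U$. In other words, the compact set $(SUS)^2\setminus U$ meets no compact normal subgroup.

If no $U_1$ had the required property, we could find nets $x_i\to1$ and $\al_i\in\mathcal B$ such that $\al_i(x_i)$ converges to a point of this set. This contradicts Proposition \ref{prop:key}.
\end{proof}

\subsection{Reduction to a finite defect set}

\begin{proposition}\label{prop:C}
Let $f:G\to H$ be a quasihomomorphism such that $N_f$ is totally disconnected. There is a compact subgroup $C<N_f$ such that:

1. The subgroups $aCa^{-1}$, $a\in A_f$, are finite in number.

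2. Each $D_f^k$ is covered by finitely many left cosets of $C$.
\end{proposition}

We do not claim that $C$ is open in $N_f$.

\begin{proof}
Write $N,D,A$ for $N_f,D_f,A_f$. By Lemma \ref{lem:basic}, Corollary \ref{cor:gap} applies to $\mathcal B=\iota(A^2)$ and $S=D^9$. With the resulting subgroups $U_1<U$, set $\Omega=SUS$ and
$$
C=\bigcap_{a\in A}a^{-1}Ua,\qquad C_1=C\cap U_1,\qquad X=\bigcap_{a\in A}a^{-1}\Omega a.
$$
These three sets are compact. Since $A^2\subset SA$, we have
\begin{equation}\label{eq:conjC}
gCg^{-1}\subset\Omega\quad\text{for all }g\in A^2.
\end{equation}
Hence $X$ contains $aCa^{-1}$ for every $a\in A$. By Lemma \ref{lem:basic} it also contains $D$.

Suppose that $x,y\in X$ and $x^{-1}y\in U_1$. For each $a\in A$, the element $ax^{-1}ya^{-1}$ lies in $aU_1a^{-1}\cap\Omega^2\subset U$. Thus $x^{-1}y\in C_1$. As $X$ meets only finitely many left cosets of $U_1$, it is covered by finitely many left cosets of $C_1$.

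Next, \eqref{eq:conjC} gives $gC_1g^{-1}\subset gU_1g^{-1}\cap\Omega\subset U$ for all $g\in A^2$. Therefore $a^{-1}C_1a\subset C$ for $a\in A$, and so
$$
C_1\subset aCa^{-1}\subset X.
$$
Each $aCa^{-1}$ is thus a union of cosets of $C_1$ taken from a fixed finite list, which proves Part 1.

Choose finite sets $F\subset X$ and $F'\subset D$ with $X\subset FC$ and $D\subset F'C$. For $d\in F'$ we have $Cd=d(d^{-1}Cd)\subset dX$. Hence $CD\subset CF'C\subset F'FC$, and Part 2 follows by induction on $k$.
\end{proof}

\begin{theorem}\label{thm:td}
Let $f:G\to H$ be a quasihomomorphism such that $N_f$ is totally disconnected. There are a closed subgroup $H_o<H$, closed normal subgroups $K<Z$ of $H_o$ contained in $N_f$, and a modification $f_o=fb:G_o\to H_o$ such that:

1. $b(G_o)$ is a finite subset of $\Delta_f$, and $D(f_o)\subset Z$.

2. $K$ is compact, and $Z/K\cong\Z^m$ is discrete and central in $H_o/K$.
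\end{theorem}
\begin{proof}
Let $C$ be as in Proposition \ref{prop:C} and let $J_1$ be its normalizer in $H$, a closed subgroup. By Part 1 of that proposition, $f(G)$ is covered by finitely many cosets $J_1y$. Lemma \ref{lem:cosets} gives a modification $f_1=fb_1:G_1\to J_1$. By Lemma \ref{lem:perturb}, $D_{f_1}\subset D_f^k\cap J_1$ for some $k$, so the image $F$ of $D_{f_1}$ in $J_1/C$ is finite.

From here we can argue as in \cite{FK}. Let $H_o$ be the preimage in $J_1$ of the centralizer of $F$ in $J_1/C$. By Lemma \ref{lem:basic}, conjugation by $f_1(x)^{-1}$ maps $F$ into $F^7$. There are only finitely many such maps, so $f_1(G_1)$ is covered by finitely many cosets $H_oy$. A second application of Lemma \ref{lem:cosets} gives $f_o=f_1b_2:G_o\to H_o$, where $b_2$ takes finitely many values in $\Delta_{f_1}\subset\Delta_f$. We have $D(f_o)\subset\Delta_{f_1}\cap H_o$, so the image of $D(f_o)$ is central in $H_o/C$.

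Let $Z$ be the closure of the subgroup generated by $C$ and $D(f_o)$. Then $Z/C$ is central in $H_o/C$ and totally disconnected. Its quotient by a compact open subgroup is a finitely generated abelian group. Let $K<Z$ be the preimage of the torsion subgroup of this quotient.
\end{proof}

If $H$ is discrete, one can take $C=\{1\}$. Then $Z$ itself is central in $H_o$, and we recover \cite[Theorem 1.2]{FK}.

\section{Quasihomomorphisms to Lie groups}\label{sec:lie}

In this section $f:G\to H$ is a quasihomomorphism to a locally compact group, and we assume that
\begin{equation}\tag{$*$}
\begin{gathered}
N_f\text{ is a Lie group, and }N_f^\circ\text{ has no nontrivial}\\
\text{compact normal subgroup.}
\end{gathered}
\end{equation}
The group $N_f/N_f^\circ$ is generated by the finite image of $D_f$, so $\Aut(N_f)$ is a Lie group by (F2). Conjugation defines a continuous homomorphism $\iota:\ol{\Ga_f}\to\Aut(N_f)$. We first pass from boundedness on $\Delta_f$ to boundedness on its closure. For real algebraic targets this issue is treated in \cite[\S5]{DFHM}.

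\begin{lemma}\label{lem:liebounded}
The set $\iota(A_f)$ is bounded in $\Aut(N_f)$.
\end{lemma}
\begin{proof}
Let $\al$ range over $\iota(A_f)$. By Lemma \ref{lem:basic}, $\al(\delta)$ stays bounded for each $\delta\in\Delta_f$. Let $\mf n$ be the Lie algebra of $N_f$ and $\mf z$ its center. Since $\Delta_f$ is dense, $\mf n$ has a basis of vectors $Y$ such that $\exp Y\in\Delta_f$ and all eigenvalues of $\ad Y$ have modulus $<\pi$. For such $Y$ there is a polynomial $p$ with $\ad Y=p(e^{\ad Y})$. Conjugating this identity by $d\al$, we get
$$
\ad(d\al(Y))=p\big(\Ad(\al(\exp Y))\big),
$$
and the right-hand side is bounded. Hence $d\al(Y)=Y_\al+Z_\al$, where $Y_\al$ is bounded and $Z_\al\in\mf z$. Then $\exp Z_\al=\exp(-Y_\al)\,\al(\exp Y)$ is bounded as well. By $(*)$, the identity component of the center of $N_f^\circ$ contains no nontrivial torus, so $\exp:\mf z\to N_f$ is a closed embedding. Thus $Z_\al$ is bounded.

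We conclude that the differentials $d\al$ are bounded. So the symmetric set $\iota(A_f)$ is equicontinuous, and it is pointwise bounded on $N_f=N_f^\circ\Delta_f$. The lemma follows from the Arzel\`a--Ascoli theorem.
\end{proof}

Let $P$ be the closure of $\iota(\Ga_f)$ in $\Aut(N_f)$, and let $I=\iota(N_f)$. This is a normal subgroup of $P$, which need not be closed. By Lemma \ref{lem:liebounded}, the group $P/\ol I$ is compact.

\begin{lemma}\label{lem:cartan}
There is a closed connected subgroup $B<P$ such that $B\cap I$ is nilpotent and the map $B\times N_f\to P$, $(\beta,n)\mapsto\beta\,\iota(n)$, is open.
\end{lemma}
\begin{proof}
Let $\mf p$ be the Lie algebra of $P$ and let $\mf i=d\iota(\mf n)$, an $\Ad(P)$-invariant ideal. For $X\in\mf p$, $\beta_t=\exp(tX)$ and $n\in N_f$ we have
$$
\beta_t\,\iota(n)\,\beta_t^{-1}\iota(n)^{-1}=\iota(\beta_t(n)n^{-1}).
$$
Differentiating at $t=0$ gives $X-\Ad(\iota(n))X\in\mf i$. So $I$ acts trivially on $\mf p/\mf i$, and $P$ acts there through the compact group $P/\ol I$. The Lie algebra $\mf p/\mf i$ therefore has an invariant inner product. It splits as $\bar{\mf s}\oplus\bar{\mf a}$, where $\bar{\mf s}$ is compact semisimple and $\bar{\mf a}$ is the center.

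By Levi's theorem, some subalgebra $\mf s\subset\mf p$ maps isomorphically onto $\bar{\mf s}$. By complete reducibility, the centralizer of $\mf s$ in $\mf p$ maps onto $\bar{\mf a}$. Let $\mf c$ be a Cartan subalgebra of this centralizer. Surjective homomorphisms carry Cartan subalgebras onto Cartan subalgebras, so $\mf c$ also maps onto $\bar{\mf a}$. Thus
$$
\mf p=\mf s+\mf c+\mf i .
$$
Let $S<P$ be the connected subgroup with Lie algebra $\mf s$; it is compact by Weyl's theorem. Let $C$ be the closure of the connected subgroup with Lie algebra $\mf c$; it is nilpotent and commutes with $S$. Set $B=SC$. The map in the statement is a submersion at $(1,1)$, and hence everywhere, by left and right translation.

Suppose that $sc\in I$, where $s\in S$ and $c\in C$. Then $sc$ acts trivially on $\mf p/\mf i$, and $c$ acts trivially on $\mf s$. So $s$ acts trivially on $\mf s\cong\bar{\mf s}$ and belongs to the center $Z(S)$. Hence $B\cap I$ lies in the nilpotent group $Z(S)C$.
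\end{proof}

\begin{proposition}\label{prop:lie}
Theorem \ref{main} holds under the assumption $(*)$.
\end{proposition}
\begin{proof}
The subgroup $BI$ is open in $P$. Hence it is closed, contains $\ol I$, and has finite index. Therefore
$$
G_o=\{x\in G:\iota(f(x))\in BI\}
$$
is a finite index subgroup of $G$. Since $B\times N_f\to BI$ is an open surjection of locally compact spaces, every compact subset of $BI$ lies in the image of a compact set. By Lemma \ref{lem:liebounded}, we can thus write
$$
\iota(f(x))=\beta(x)\,\iota(n(x)),\qquad x\in G_o,
$$
with bounded maps $\beta:G_o\to B$ and $n:G_o\to N_f$. Put $f_o(x)=f(x)n(x)^{-1}$. This is a modification of $f$ by Lemmas \ref{lem:perturb} and \ref{lem:liebounded}, and $\iota\circ f_o=\beta$. Its defects lie in the closed subgroup
$$
N'=\{n\in N_f:\iota(n)\in B\}.
$$
The group $N'$ is a central extension of $B\cap I$, so it is nilpotent. The group $B$ preserves $N'$ and, being connected, acts trivially on $N'/N'^\circ$. In particular $N'/N'^\circ$ is abelian.

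Let $N$ be the open subgroup of $N'$ generated by $N'^\circ$ and $D(f_o)$. It is compactly generated and $B$-invariant. Let $K$ be its largest compact subgroup, and let $H_o$ be the closure of the group $f_o(G_o)N$. Since $\iota(H_o)\subset B$, both $N$ and $K$ are normal in $H_o$. Part 1 of Theorem \ref{main} holds by construction, and Part 2 follows from (F3). Part 3 holds because $\beta$ is bounded and $B$ acts continuously on $N/K$.
\end{proof}

\section{Rigidity for arbitrary locally compact targets}\label{sec:rigidity}

\subsection{Proof of Theorem \ref{main}}
We are free to replace $f$ by a modification, and $H$ by a closed subgroup containing the image. We may also divide $H$ by a compact normal subgroup $W$. Indeed, the map $H\to H/W$ is proper, so every lift of a modification of the projection of $f$ is a modification of $f$, and one takes the preimages of $H_o$, $N$ and $K$.

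Assume that $H=\ol{\Ga_f}$, so that $N_f^\circ$ is normal in $H$. Let $\bar f$ be the projection of $f$ to $H/N_f^\circ$. Then $\Delta_{\bar f}$ is the image of $\Delta_f$, and $N_{\bar f}=N_f/N_f^\circ$ is totally disconnected. Apply Theorem \ref{thm:td} to $\bar f$, and lift the resulting map $b$ to a map $\tilde b$ taking finitely many values in $\Delta_f$. By Lemma \ref{lem:perturb}, $f_1=f\tilde b$ is a modification of $f$.

Let $O<Z_1<H_1$ be the preimages in $H$ of the three subgroups provided by Theorem \ref{thm:td}. Then $f_1$ takes values in $H_1$ and $D(f_1)\subset Z_1$. The group $O$ is normal in $H_1$ and open in $Z_1$, and $O/O^\circ$ is compact. Let $W$ be the largest compact normal subgroup of $O$. It is normal in $H_1$, and $Z_1/W$ is a Lie group by (F1).

Replacing $f$ by the projection of $f_1$ to $H_1/W$, we may therefore assume that $N_f$ is a Lie group. Replace the target by $\ol{\Ga_f}$ once more, and divide it by the largest compact normal subgroup of $N_f^\circ$. Now $(*)$ holds, and Proposition \ref{prop:lie} completes the proof. \qed

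\medskip
Corollary \ref{cor:td} follows: $D(f_o)$ lies in finitely many cosets of $K$ in $N$, and each of these cosets is invariant under conjugation by $H_o$.

\subsection{Proof of Theorem \ref{thm:torus}}\label{sec:torus}
We may assume that $K=\{1\}$. Let $M$ be the Malcev completion of $N$, so that $M/N^\circ=\R^m$ and $M/N=\T^m$. By (F3), the action of $H_o$ on $N$ extends to $M$. The extended action is continuous, because $\log N$ spans the Lie algebra of $M$. For the same reason, $f_o(G_o)$ has bounded image in $\Aut(M)$. The action of $H_o$ on $M/N^\circ$ is trivial, since it is trivial on the lattice $N/N^\circ$.

We now glue $M$ and $H_o$ along $N$ in the usual way. The set $\{(n^{-1},n):n\in N\}$ is a closed normal subgroup of $M\rtimes H_o$; let $\wh H$ be the quotient. Both $M$ and $H_o$ embed in $\wh H$ as closed subgroups, $M$ is normal, $\wh H=MH_o$ and $M\cap H_o=N$. The map $(y,h)\mapsto yN$ descends to a continuous open epimorphism $\wh H\to\T^m$ with kernel $H_o$.

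Let $V\cong\R^n$ be the center of $M$. The group $\Inn(M)\cong M/V$ is a connected unipotent linear group. So it is closed in $\Aut(M)$ and has no nontrivial compact subgroup. Let $P$ be the closure of the image of $\wh H$ in $\Aut(M)$. As $f_o(G_o)M$ is dense in $\wh H$, the quotient $P/\Inn(M)$ is compact. By (F4), $P=Q\ltimes\Inn(M)$ with $Q$ compact. In particular, $\wh H$ acts on $V$ through $Q$, and so preserves an inner product on $V$.

Since $f_o(G_o)$ has bounded image in $P$, there is a bounded map $b:G_o\to M$ such that
\begin{equation}\label{eq:fhat}
\hat f(x)=f_o(x)\,b(x)^{-1}
\end{equation}
acts on $M$ by an element of $Q$ for every $x$. By \eqref{eq:newdefect}, the defects of $\hat f$ form a bounded subset of $M$. They act on $M$ by elements of $Q\cap\Inn(M)=\{1\}$, and hence belong to $V$. \qed

\medskip
The next corollary is the counterpart, for arbitrary targets, of the application to bounded cohomology given in \cite{DFHM}.

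\begin{corollary}\label{cor:h2b}
Suppose that $H^2_b(G_1;V)=0$ for every finite index subgroup $G_1<G$ and every finite-dimensional orthogonal representation $V$ of $G_1$. Then in Theorem \ref{thm:torus} one can take $\hat f$ to be a homomorphism. If, moreover, all these subgroups $G_1$ have finite abelianization, then $f$ has a modification with values in $H_o$ whose projection to $H_o/K$ is a homomorphism.
\end{corollary}
\begin{proof}
Conjugation by $\hat f$ defines an orthogonal action of $G_o$ on $V$, and by \eqref{eq:cocycle} the defects of $\hat f$ form a bounded $2$-cocycle. This cocycle has a bounded primitive. So, by \eqref{eq:newdefect}, there is a bounded map $v:G_o\to V$ such that $\hat fv$ is a homomorphism. Under the second hypothesis its projection to $\T^m$ has finite image, so it sends a finite index subgroup into $H_o/K$. Lift this restriction to $H_o$.
\end{proof}

The first hypothesis holds for amenable groups. Both hold for lattices in $SL(n,\R)$, $n\ge3$, by \cite{MS} and property (T).

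\section{Quasihomomorphisms with nilpotent defect}\label{sec:examples}

\subsection{The basic construction}
Fix $c\ge2$. Let $R$ be a connected, simply connected nilpotent Lie group of class $c$ with abelianization $\pi:R\to\R^2$, for instance the free one of rank $2$ and class $c$. Let $\sigma:\R^2\to R$ be a continuous section of $\pi$. We denote by $R^\delta$ the group $R$ with the finer Lie group topology in which $[R,R]$ keeps its topology and becomes open. A subset is bounded in $R^\delta$ exactly when it is bounded in $R$ and has finite image under $\pi$.

\begin{lemma}\label{lem:example}
Let $u:G\to\R^2$ be a map with finite defect set, whose image is a dense subset of $[0,1)^2$. Then $\sigma\circ u:G\to R^\delta$ is a quasihomomorphism. For each modification $f'$ of $\sigma\circ u$ there are $p_1,p_2\in D(f')$ such that $\langle p_1,p_2\rangle$ has class $c$ and the set $\{p_1^np_2p_1^{-n}:n\in\Z\}$ is unbounded in $R$.
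\end{lemma}
\begin{proof}
The defect set of $\sigma\circ u$ is bounded in $R$ and projects onto $D(u)$, so it is bounded in $R^\delta$.

Let $f':G_o\to R^\delta$ be a modification. Then $\pi f'-u$ takes finitely many values on $G_o$. Suppose that a nonzero linear functional $\lambda$ vanishes on $\pi(D(f'))$. Then $\lambda\pi f'$ is a bounded homomorphism to $\R$, hence zero, and so $\lambda u(G_o)$ is finite. Since $D(u)$ and $|G:G_o|$ are finite, $\lambda u(G)$ is finite too. Thus $u(G)$ lies on finitely many lines, contrary to its density.

So there are $p_1,p_2\in D(f')$ with linearly independent images in $\R^2$. Their logarithms generate the Lie algebra of $R$. Some iterated bracket of length $c$ in these logarithms is therefore nonzero, and its exponential is the corresponding iterated commutator of $p_1$ and $p_2$. Finally, $\Ad(p_1^n)\log p_2$ is a polynomial in $n$, and it is nonconstant because $p_1$ and $p_2$ do not commute.
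\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $\xi=(\sqrt2,\sqrt3)$ and let $u(n)\in[0,1)^2$ be the representative of $n\xi$ modulo $\Z^2$. By Kronecker's theorem, Lemma \ref{lem:example} applies to $u:\Z\to\R^2$. It remains to make the target connected.

Let $\T^3$ act on $\C^3$ by rotating the three coordinates. Define a homomorphism
$$
\rho:R\times\R\to\T^3,\qquad\rho(p,t)=(t\xi-\pi(p),\,t)\bmod\Z^3,
$$
and put $H=\C^3\rtimes_\rho(R\times\R)$. This group is connected, simply connected and solvable. It embeds as a closed subgroup in the real linear algebraic group $(\C^3\rtimes\T^3)\times R\times\R$. Let $J=\ker\rho$. The subgroup $[R,R]\times\{0\}$ is open in $J$, so the projection $J\to R^\delta$ is continuous. With $v=(1,1,1)\in\C^3$, set
$$
g(n)=(\sigma(u(n)),n)\in J,\qquad f(n)=(nv,g(n))\in H.
$$
Since $J$ acts trivially on $\C^3$, the map $f$ is a quasihomomorphism.

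Let $f'$ be a modification of $f$, defined on $q\Z$. We can write $f'(n)=(nv+w_n,g'(n))$, where $w_n$ is bounded and $g':q\Z\to R\times\R$ is a quasihomomorphism close to $g$. Compare the $\C^3$-components of $f'(n)f'(k)$ and $f'(n+k)$. As $\T^3$ acts isometrically, we find that
$$
k\big(\rho(g'(n))\cdot v-v\big)
$$
is bounded for $k\in q\Z$. Hence $\rho(g'(n))$ fixes $v$, which means that $g'(n)\in J$.

It follows that the $R$-component of $f'$ is a modification of $\sigma\circ u:\Z\to R^\delta$. So the image of $D(f')$ under the homomorphism $H\to R$ contains elements $p_1,p_2$ as in Lemma \ref{lem:example}. This homomorphism kills every compact subgroup, which proves the first assertion. If $f'$ were normal, the set $\{p_1^np_2p_1^{-n}\}$ would be bounded, which proves the second. \qed

\begin{rem}
The finite index subgroup in Theorem \ref{main} is also necessary, even for discrete $H$. Let $G$ be free of rank $2$, let $x\mapsto\bar x$ be an epimorphism from $G$ to the alternating group $A_5$, and let $s$ be a set-theoretic section. Put $H=\{(y,x)\in G\times G:\bar y=\bar x\}$ and $f(x)=(s(\bar x),x)$. Suppose that a quasihomomorphism $(f_1,f_2):G\to H$ is close to $f$. Then $f_2$ is the identity by \cite[Theorem 4.4]{FK}. So $\Ga_{f_1}$ maps onto $A_5$ and is a nonabelian free group. Since $f_1$ has finite image, $\Delta_{f_1}$ has finite index in $\Ga_{f_1}$, and is nonabelian free as well.
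\end{rem}

\section{Groups whose quasihomomorphisms have normal modifications}

In this section we prove Theorem \ref{thm:domain}.

\begin{lemma}\label{lem:finite}
Suppose that every quasimorphism on $G$ is bounded and every homomorphism $G\to\T$ has finite image. Then every map $u:G\to\R^r$ with finite defect set has finite image.
\end{lemma}
\begin{proof}
Let $\Lambda\cong\Z^s$ be the subgroup generated by $D(u)$. For each $\Q$-linear map $\lambda:\R^r\to\Q$, the composition $\lambda u$ is a quasimorphism, hence bounded. If $\lambda$ vanishes on $\Lambda$, then $\lambda u$ is a bounded homomorphism, hence zero. Thus $u$ takes values in $\Q\Lambda\cong\Q^s$ and has bounded coordinates there. Modulo $\Lambda$ it is a homomorphism to $(\Q/\Z)^s$, which has finite image. Therefore $u(G)$ is finite.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a)]
Apply Theorem \ref{main}. Normality is preserved by lifting from $H_o/K$ to $H_o$, so we may assume that $K=\{1\}$ and use the notation of \S\ref{sec:torus}. The quotient $M/VN^\circ$ is a vector group, central in $\wh H/VN^\circ$. Let $u:G_o\to M/VN^\circ$ be the projection of the map $b$ in \eqref{eq:fhat}. Since $f_o=\hat fb$ and $\hat f$ is a homomorphism modulo $V$, the set $D(u)$ is the image of $D(f_o)$. This image is finite, because $D(f_o)$ is bounded in $N$ and $N^\circ$ is open in $N$. By Lemma \ref{lem:finite}, $u$ has finite image.

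The projection of $u$ to the abstract group $M/VN$ is therefore a homomorphism with finite image. Let $G_1$ be its kernel. Then $b(G_1)$ is a bounded subset of finitely many cosets $n_jN^\circ V$ with $n_j\in N$. The multiplication map $N^\circ\times V\to N^\circ V$ is an open epimorphism. So on $G_1$ we can write $b(x)=n(x)v(x)$, with bounded maps $n:G_1\to N$ and $v:G_1\to V$. Put
$$
f'(x)=f_o(x)n(x)^{-1}=\hat f(x)v(x).
$$
The first expression shows that $f'$ takes values in $H_o$ and is close to $f_o$. The second, together with \eqref{eq:newdefect}, shows that $D(f')$ lies in a ball of $V$ centered at the origin. The intersection of this ball with $H_o$ is bounded and conjugation-invariant, so $f'$ is a normal modification.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Suppose that (b) fails on a subgroup $G_1<G$ of finite index $r$. We first find a map $\psi:G_1\to\T^2$ with dense image and finite defect set.

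If $G_1$ has an unbounded quasimorphism $\phi$, we may round it and assume that it is integer-valued. For each nonempty open set $O\subset\T^2$, the set of $\xi\in\T^2$ such that $\phi(G_1)\xi$ meets $O$ is open and dense. By Baire's theorem, $\phi(G_1)\xi$ is dense for some $\xi$, and we take $\psi(x)=\phi(x)\xi$.

Otherwise the compact group $X=\Hom(G_1,\T)$ has an element $\chi$ of infinite order. For $n\ge1$, the $n$-torsion subgroup of $X$ is closed and has infinite index, so its cosets are nowhere dense. By Baire's theorem there is $\chi'\in X$ with $n\chi'\notin\Z\chi$ for all $n\ge1$. Then the homomorphism $\psi=(\chi,\chi')$ has dense image.

In either case, Lemma \ref{lem:example} applies to the lift $u:G_1\to[0,1)^2$ of $\psi$. Let $f_1=\sigma\circ u$. Coset representatives $t_1=1,t_2,\dots,t_r$ determine the standard embedding $G\to G_1^r\rtimes S_r$. Applying $f_1$ in each of the $r$ coordinates, we obtain a quasihomomorphism
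$$
f:G\to(R^\delta)^r\rtimes S_r .
$$
On the normal core of $G_1$, it takes values in $(R^\delta)^r$ and its first coordinate is $f_1$.

Suppose that $f$ has a normal modification $f'$. Then all conjugacy classes of the group $\Delta_{f'}$ are bounded. By Lemmas \ref{lem:cosets} and \ref{lem:perturb}, $f'$ has a modification $f''$ with values in $(R^\delta)^r$ and with $D(f'')\subset\Delta_{f'}$. We may assume that its domain lies in the core of $G_1$. The first coordinate of $f''$ is then a modification of $f_1$, and the set $\{p_1^np_2p_1^{-n}\}$ is bounded for any two of its defects $p_1,p_2$. This contradicts Lemma \ref{lem:example}.
\end{proof}

\begin{thebibliography}{DFHM}

\bibitem[BM]{BM} M. Burger, N. Monod, {\em Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. {\bf 12} (2002), 219--280.

\bibitem[CM]{CM} P.-E. Caprace, N. Monod, {\em Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. {\bf 150} (2011), 97--128.

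\bibitem[Co]{Co} Y. Cornulier, {\em Commability and focal locally compact groups}, Indiana Univ. Math. J. {\bf 64} (2015), 115--150; corrected version, arXiv:1306.4194.

\bibitem[DFHM]{DFHM} S. Douba, F. Fournier-Facio, S. Hughes, S. Machado, {\em Quasihomomorphisms to real algebraic groups}, preprint, 2026, arXiv:2601.22411.

\bibitem[FK]{FK} K. Fujiwara, M. Kapovich, {\em On quasihomomorphisms with noncommutative targets}, Geom. Funct. Anal. {\bf 26} (2016), 478--519; arXiv:1312.7407.

\bibitem[Ho1]{Ho1} G. Hochschild, {\em The automorphism group of a Lie group}, Trans. Amer. Math. Soc. {\bf 72} (1952), 209--216.

\bibitem[Ho2]{Ho2} G. Hochschild, {\em The structure of Lie groups}, Holden-Day, 1965.

\bibitem[Hr]{Hr} E. Hrushovski, {\em Beyond the Lascar group}, arXiv:2011.12009.

\bibitem[Lo]{Lo} V. Losert, {\em On the structure of groups with polynomial growth III}, arXiv:2002.09197.

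\bibitem[MS]{MS} N. Monod, Y. Shalom, {\em Cocycle superrigidity and bounded cohomology for negatively curved spaces}, J. Differential Geom. {\bf 67} (2004), 395--455.

\bibitem[MZ]{MZ} D. Montgomery, L. Zippin, {\em Topological transformation groups}, Interscience, 1955.

\bibitem[R]{R} M. S. Raghunathan, {\em Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[U]{Ulam} S. Ulam, {\em A collection of mathematical problems}, Interscience, 1960.

\end{thebibliography}

\end{document}
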